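\documentclass[12pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{times}
\usepackage{hyperref}

\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\dist}{\operatorname{dist}}

\title[A Short Proof of the Fractional Korn Inequality]{A Short Proof of the Fractional Korn Inequality on Uniform and John Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{26D10, 46E35, 74B99.}

\begin{document}

\begin{abstract}
We give a short and self-contained proof of the second case of the fractional Korn inequality on uniform domains, a theorem of Acosta, Drelichman, Dur\'an, L\'opez-Garc\'ia and Ojea. The proof consists in averaging an identity between three points and absorbing one term. It needs no covering, extension or compactness argument, and it applies, for $1\le p<\infty$, to every bounded set with the measure density property, in particular to John domains. We also deduce the weighted inequality for truncated seminorms on John domains, with arbitrary truncation parameters.
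\end{abstract}

\maketitle

\section{Introduction}

Consider a bounded domain $\Omega\subset\R^n$ and a displacement $\bu:\Omega\to\R^n$, with linearized strain $\varepsilon(\bu)=\frac12(\nabla\bu+\nabla\bu^T)$. The strain vanishes exactly on the infinitesimal rigid movements
\[
RM=\{\br(x)=Ax+b:\ A\in\R^{n\times n},\ A^T=-A,\ b\in\R^n\}.
\]
The second case of the Korn inequality is the quantitative form of this fact:
\[
\inf_{\br\in RM}\|\nabla(\bu-\br)\|_{L^p(\Omega)}\le C\|\varepsilon(\bu)\|_{L^p(\Omega)}.
\]
It is true for $1<p<\infty$ on every John domain, see \cite{AD}.

In nonlocal models such as peridynamics \cite{Si}, the strain is measured on pairs of points, through the quantity
\begin{equation}\label{eq:S}
S(x,y)=(\bu(x)-\bu(y))\cdot(x-y),
\end{equation}
which does not change when an element of $RM$ is added to $\bu$. For $0<s<1$ one is led to compare the seminorms
\begin{align*}
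|\bu|_{W^{s,p}(\Omega)}&=\left(\int_\Omega\int_\Omega\frac{|\bu(x)-\bu(y)|^p}{|x-y|^{n+sp}}\dd y\dd x\right)^{1/p},\\
|\bu|_{X^{s,p}(\Omega)}&=\left(\int_\Omega\int_\Omega\frac{|S(x,y)|^p}{|x-y|^{n+sp+p}}\dd y\dd x\right)^{1/p}.
\end{align*}
The \emph{unconstrained} fractional Korn inequality and its \emph{second case} read, respectively,
\begin{gather}
|\bu|_{W^{s,p}(\Omega)}\le C\left(|\bu|_{X^{s,p}(\Omega)}+\|\bu\|_{L^p(\Omega)}\right),\label{eq:unconstrained}\\
\inf_{\br\in RM}|\bu-\br|_{W^{s,p}(\Omega)}\le C|\bu|_{X^{s,p}(\Omega)}.\label{eq:second}
\end{gather}

We summarize the available proofs. Scott and Mengesha \cite{SM} treated the whole space. By extending fields to $\R^n$, Harutyunyan, Mengesha, Mikayelyan and Scott \cite{HMMS} obtained \eqref{eq:unconstrained} and \eqref{eq:second} on domains that are $C^1$ or have a small Lipschitz constant. Acosta, Drelichman, Dur\'an, L\'opez-Garc\'ia and Ojea \cite[Theorem 6.1]{ADDLO} proved \eqref{eq:second} for $1<p<\infty$ on all bounded uniform domains. They apply \cite{HMMS} on smoothed Whitney cubes and glue the local estimates by a Hardy inequality on trees. This gives an inequality for truncated seminorms on John domains, and on uniform domains the truncation is removed with the results of \cite{PS} and \cite{HV}.

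Three further proofs have appeared since, all of which include $p=1$. On Lipschitz domains, Mengesha and Scott \cite{MS} use Fredholm theory and a dyadic decomposition on balls, followed by a covering argument, and Scott \cite{Sc} linearizes a nonlocal rigidity estimate. On uniform domains, Harutyunyan and Mikayelyan \cite{HM} prove an $L^p$ estimate on cubes by compactness, and then apply a general local-to-global theorem of Harutyunyan \cite{H}, which again uses Whitney cubes.

In this note we prove \eqref{eq:unconstrained} and \eqref{eq:second} directly on $\Omega$, without passing through a model domain. The starting point is the identity
\begin{equation}\label{eq:three}
(\bu(y)-\bu(x))\cdot(z-y)=S(x,z)-S(y,z)-(\bu(z)-\bu(x))\cdot(y-x).
\end{equation}
We average it over the points $z\in\Omega$ within distance $\Lambda|x-y|$ of $x$, where $\Lambda$ is a large constant. The left-hand side then controls the whole vector $\bu(y)-\bu(x)$. The last term reproduces $|\bu|_{W^{s,p}(\Omega)}$ with the small factor $\Lambda^{s-1}$, and can be absorbed. This gives \eqref{eq:unconstrained}, and an explicit formula for $\br$ gives \eqref{eq:second}.

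The complete proof is in Sections \ref{sec:domains}--\ref{sec:korn}, and uses no tool beyond the H\"older inequality and the Fubini theorem. All it requires of $\Omega$ is a lower bound on the measure of $\Omega\cap B(x,R)$. Hence \eqref{eq:second} holds \emph{without truncation} on all John domains, for instance on a slit disc, a case not covered by the results quoted above. Section \ref{sec:john} is not needed for \eqref{eq:second}. There we recover the truncated and weighted inequalities \cite[Theorems 5.2 and 5.6]{ADDLO} by a standard chaining argument.

The algebra in \eqref{eq:three} is not new. It is the computation that identifies the fields with $S=0$, see \cite[Proposition 1.2]{TM}. The closest precedent for our argument is \cite[Section 3.1]{HM}, where a four-point identity that contains \eqref{eq:three} is averaged over a fixed cube to obtain compactness in $L^p$. What we add is the choice of an averaging region proportional to $|x-y|$, and the resulting absorption, which is in the spirit of the classical Marchaud inequality. We do not treat the general kernels of \cite{Sc,HM}, and our constant, unlike that of \cite{MS} for $1<p<\infty$, does not stay bounded as $s\to1$.

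\section{Domains and measure density}\label{sec:domains}

Throughout, $1\le p<\infty$ and $0<s<1$. The set $\Omega\subset\R^n$ is bounded and measurable, with diameter $D>0$, and $\delta(x)=\dist(x,\partial\Omega)$. The space $W^{s,p}(\Omega)^n$ consists of the fields in $L^p(\Omega)^n$ with $|\bu|_{W^{s,p}(\Omega)}<\infty$. Curves $\gamma:[0,\ell]\to\Omega$ are parametrized by arc length.

\begin{definition}\label{def:domains}
Let $\Omega$ be a bounded domain and $c\ge1$.
\begin{enumerate}
\item $\Omega$ is \textbf{uniform} with constant $c$ if any $x,y\in\Omega$ are the endpoints of a curve with $\ell\le c|x-y|$ and $\min\{t,\ell-t\}\le c\,\delta(\gamma(t))$ for all $t$.
\item $\Omega$ is a \textbf{John domain} with constant $c$ and center $x_0\in\Omega$ if for each $x\in\Omega$ there is a curve from $x$ to $x_0$ with $t\le c\,\delta(\gamma(t))$ for all $t$.
\end{enumerate}
\end{definition}

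For example, every ball is a John domain with $c=1$.

\begin{definition}
The set $\Omega$ has the \textbf{measure density property} with constant $\theta>0$ if
\begin{equation}\label{eq:density}
|\Omega\cap B(x,R)|\ge\theta R^n\qquad\text{for all }x\in\Omega,\ 0<R\le D.
\end{equation}
\end{definition}

The next fact is well known.

\begin{lemma}\label{lem:density}
Bounded uniform domains and John domains satisfy \eqref{eq:density}, with $\theta$ depending only on $n$ and $c$.
\end{lemma}

\begin{proof}
It suffices to find $w\in\Omega$ with $|w-x|\le R/2$ and $\delta(w)\ge R/(6c)$, since then $B(w,R/(6c))\subset\Omega\cap B(x,R)$. In a uniform domain, join $x$ to a point $y\in\Omega$ with $|x-y|\ge R/3$ and take $w=\gamma(R/6)$. In a John domain, join $x$ to $x_0$. If $\ell\ge R/2$, take $w=\gamma(R/2)$. Otherwise take $w=x_0$: all of $\Omega$ lies within distance $c\,\delta(x_0)$ of $x_0$, so $R\le D\le2c\,\delta(x_0)$.
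\end{proof}

The role of \eqref{eq:density} is to prevent $\Omega$ from concentrating near a hyperplane.

\begin{lemma}\label{lem:slab}
Assume \eqref{eq:density}. There is $C=C(n,p,\theta)$ such that, for all $x\in\Omega$, $0<R\le D$ and $a,y\in\R^n$,
\[
|a|^p\le\frac{C}{R^{n+p}}\int_{\Omega\cap B(x,R)}|a\cdot(z-y)|^p\dd z.
\]
\end{lemma}

\begin{proof}
We may take $|a|=1$. Let $\eta=2^{-n-1}\theta$. The slab $\{z:|a\cdot(z-y)|<\eta R\}$ meets $B(x,R)$ in a set of measure at most $2\eta R(2R)^{n-1}=\theta R^n/2$. By \eqref{eq:density}, the integral is at least $(\eta R)^p\,\theta R^n/2$.
\end{proof}

\section{A preliminary result on rigid movements}\label{sec:rigid}

To pass from \eqref{eq:unconstrained} to \eqref{eq:second} we need a rigid movement that is close to $\bu$ in $L^p$. Estimates of this kind are usually proved by contradiction, as in \cite[Theorem 2.6]{HM}. Here we read off the rigid movement from the first moments of $S$.

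\begin{lemma}\label{lem:Lp}
Assume \eqref{eq:density}. For every $\bu\in L^p(\Omega)^n$ there is $\br\in RM$ such that
\[
\|\bu-\br\|_{L^p(\Omega)}\le C(n,p,\theta)\,D^s\,|\bu|_{X^{s,p}(\Omega)}.
\]
\end{lemma}

\begin{proof}
After a dilation and a translation, $D=1$ and $\int_\Omega z\dd z=0$, so that $|z|\le1$ on $\Omega$. By Lemma \ref{lem:slab} with exponent $2$, $R=1$ and $y=0$, the symmetric matrix $G=\int_\Omega zz^T\dd z$ satisfies $|a|^2\le C\,a\cdot Ga$. Hence $\phi(z)=G^{-1}z$ satisfies
\[
|\phi|\le C\ \text{ on }\Omega,\qquad\int_\Omega\phi(z)\dd z=0,\qquad\int_\Omega\phi(z)z^T\dd z=I.
\]
Multiply $S(x,z)=\bu(x)\cdot x-z\cdot\bu(x)-\bu(z)\cdot x+\bu(z)\cdot z$ by $\phi(z)$ and integrate. This gives
\[
\bv(x):=\int_\Omega S(x,z)\phi(z)\dd z=-\bu(x)-Mx+b,
\]
where $M=\int_\Omega\phi(z)\bu(z)^T\dd z$ and $b=\int_\Omega(\bu(z)\cdot z)\phi(z)\dd z$. Integrating once more,
\[
\int_\Omega\bv(x)\phi(x)^T\dd x=-(M^T+M).
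\]
Let $\br(x)=\frac12(M^T-M)x+b$. Then $\br\in RM$ and $\bu-\br=-\bv-\frac12(M^T+M)x$. By the H\"older inequality, and because $|x-z|\le1$ for $x,z\in\Omega$,
\[
\|\bu-\br\|_{L^p(\Omega)}\le C\|\bv\|_{L^p(\Omega)}\le C\|S\|_{L^p(\Omega\times\Omega)}\le C|\bu|_{X^{s,p}(\Omega)}.\qedhere
\]
\end{proof}

\section{The Korn inequality on uniform and more general domains}\label{sec:korn}

We can now prove the main result. In view of Lemma \ref{lem:density}, it contains \cite[Theorem 6.1]{ADDLO}.

\begin{theorem}\label{thm:main}
Let $1\le p<\infty$ and $0<s<1$. Let $\Omega\subset\R^n$ be a bounded uniform domain, a John domain or, more generally, a bounded measurable set satisfying \eqref{eq:density}. There is $C=C(n,s,p,\theta)$ such that every $\bu\in W^{s,p}(\Omega)^n$ satisfies
\begin{equation}\label{eq:main1}
|\bu|_{W^{s,p}(\Omega)}\le C\left(|\bu|_{X^{s,p}(\Omega)}+D^{-s}\|\bu\|_{L^p(\Omega)}\right)
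\end{equation}
and
\begin{equation}\label{eq:main2}
\inf_{\br\in RM}|\bu-\br|_{W^{s,p}(\Omega)}\le C|\bu|_{X^{s,p}(\Omega)}.
\end{equation}
\end{theorem}

\begin{proof}
Identity \eqref{eq:three} follows by subtracting the equalities
\begin{align*}
S(x,z)&=(\bu(z)-\bu(x))\cdot(z-y)+(\bu(z)-\bu(x))\cdot(y-x),\\
S(y,z)&=(\bu(z)-\bu(y))\cdot(z-y).
\end{align*}
Let $\Lambda\ge1$. Until $\Lambda$ is chosen, constants depend only on $n$, $p$ and $\theta$. Write $|\bu|^p_{W^{s,p}(\Omega)}=I+II$, where $I$ is the integral over the pairs with $\Lambda|x-y|>D$ and $II$ is the integral over the remaining pairs. Since $|\Omega|\le CD^n$,
\[
I\le C\Lambda^{n+sp}D^{-sp}\|\bu\|^p_{L^p(\Omega)}.
\]

For a pair with $0<\Lambda|x-y|\le D$, apply Lemma \ref{lem:slab} with $a=\bu(y)-\bu(x)$ and $R=\Lambda|x-y|$, and insert \eqref{eq:three}. We get
\begin{multline}\label{eq:pointwise}
\frac{|\bu(x)-\bu(y)|^p}{|x-y|^{n+sp}}\\
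\le\frac{C}{\Lambda^{n+p}}\int_{\Omega\cap B(x,R)}\left(\frac{|S(x,z)|^p+|S(y,z)|^p}{|x-y|^{2n+sp+p}}+\frac{|\bu(x)-\bu(z)|^p}{|x-y|^{2n+sp}}\right)\dd z.
\end{multline}
We integrate this over all such pairs. In the resulting triple integral, both $|x-z|$ and $|y-z|$ are smaller than $2\Lambda|x-y|$. In each of the three terms we integrate first in the variable that is absent from the numerator, using
\begin{equation}\label{eq:tail}
\int_{\{2\Lambda|h|>t\}}\frac{\dd h}{|h|^{n+q}}=\frac{C(n)}{q}\left(\frac{2\Lambda}{t}\right)^q,\qquad t,q>0.
\end{equation}
For the terms with $S(x,z)$ and $S(y,z)$ we take $q=n+sp+p$, with $t=|x-z|$ and $t=|y-z|$ respectively. For the last term we take $q=n+sp$ and $t=|x-z|$. The outcome is
\[
II\le C_0\Lambda^{sp}\,|\bu|^p_{X^{s,p}(\Omega)}+C_0\Lambda^{-(1-s)p}\,|\bu|^p_{W^{s,p}(\Omega)},
\]
with $C_0=C_0(n,p,\theta)$. As $s<1$, we can fix $\Lambda$ so that $C_0\Lambda^{-(1-s)p}\le\frac12$. The last term is finite, so it can be absorbed in $I+II$. This proves \eqref{eq:main1}.

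Finally, let $\br$ be given by Lemma \ref{lem:Lp}. The field $\bu-\br$ belongs to $W^{s,p}(\Omega)^n$ and has the same function $S$ as $\bu$. Applying \eqref{eq:main1} to it gives \eqref{eq:main2}.
\end{proof}

\begin{remark}\label{rem:Lp}
The theorem holds for every $\bu\in L^p(\Omega)^n$. To see this, let $\epsilon>0$ and replace $|x-y|$ by $\rho(x,y)=|x-y|+\epsilon$ in all denominators, in the splitting into $I$ and $II$, and in the definition of $R$. The term to be absorbed is now finite. Estimate \eqref{eq:pointwise} persists because $|x-y|\le\rho(x,y)$. Both $\rho(x,z)$ and $\rho(y,z)$ are smaller than $2\Lambda\rho(x,y)$, and \eqref{eq:tail} holds as an upper bound with $|h|+\epsilon$ in place of $|h|$. Thus the constants do not depend on $\epsilon$, and monotone convergence applies as $\epsilon\to0$.
\end{remark}

\section{Weighted inequalities for truncated seminorms on John domains}\label{sec:john}

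From now on $\Omega$ is a John domain, and constants may depend on $\Omega$ and on all the parameters, but not on the vector field. Fix $\beta\in\R$ and put $d(x,y)=\min\{\delta(x),\delta(y)\}$. For $0<\tau<1$, the weighted truncated seminorms of \cite{ADDLO} are given by
\begin{align*}
|\bu|_{W_\tau}^p&=\int_\Omega\int_{B(x,\tau\delta(x))}\frac{|\bu(x)-\bu(y)|^p}{|x-y|^{n+sp}}\,d(x,y)^{p\beta}\dd y\dd x,\\
|\bu|_{X_\tau}^p&=\int_\Omega\int_{B(x,\tau\delta(x))}\frac{|S(x,y)|^p}{|x-y|^{n+sp+p}}\,d(x,y)^{p\beta}\dd y\dd x.
\end{align*}
In these integrals $(1-\tau)\delta(x)\le d(x,y)\le\delta(x)$, so the weight is comparable to $\delta(x)^{p\beta}$.

\begin{definition}
The \textbf{Assouad dimension} $\dim_A(E)$ of $E\subset\R^n$ is the infimum of the numbers $\lambda\ge0$ with the following property: there is $C$ such that, whenever $\xi\in E$ and $0<t<R$, the set $E\cap B(\xi,R)$ can be covered by at most $C(R/t)^\lambda$ balls of radius $t$.
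\end{definition}

\begin{theorem}\label{thm:john}
Let $\Omega\subset\R^n$ be a bounded John domain, $1\le p<\infty$, $0<s<1$ and $\tau_1,\tau_2\in(0,1)$. Suppose that
\begin{equation}\label{eq:beta}
m:=n+p(\beta+1-s)>\dim_A(\partial\Omega).
\end{equation}
Then there is $C$ such that
\[
\inf_{\br\in RM}|\bu-\br|_{W_{\tau_1}}\le C|\bu|_{X_{\tau_2}}
\]
for every $\bu\in L^p_{\rm loc}(\Omega)^n$ with $|\bu|_{W_{\tau_2}}<\infty$.
\end{theorem}

For $p>1$, $\tau_1<1/(36\sqrt n)$ and $\tau_2\ge3/5$ this is \cite[Theorem 5.6]{ADDLO}. Since $\dim_A(\partial\Omega)\le n$, the value $\beta=0$ is always admissible, and it gives \cite[Theorem 5.2]{ADDLO}.

We apply Theorem \ref{thm:main} on small balls and compare the resulting matrices along John curves. This is the classical chaining scheme, which is also followed in \cite{ADDLO} and, with balls, in \cite{MS}. No tree structure is needed. We first check, by the usual subdivision of segments, that the value of $\tau_1$ is irrelevant.

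\begin{lemma}\label{lem:tau}
For $\tau,\tau'\in(0,1)$ and every measurable field $\bv$ we have $|\bv|_{W_\tau}\le C|\bv|_{W_{\tau'}}$.
\end{lemma}

\begin{proof}
Fix an integer $N$ with $\tau/N\le(1-\tau)\tau'$. If $|h|<\tau\delta(x)$, the points $x_k=x+kh/N$, $0\le k<N$, satisfy $(1-\tau)\delta(x)\le\delta(x_k)\le2\delta(x)$, and so $|h/N|<\tau'\delta(x_k)$. Moreover,
\[
|\bv(x+h)-\bv(x)|^p\le N^{p-1}\sum_{k=0}^{N-1}|\bv(x_k+h/N)-\bv(x_k)|^p.
\]
Multiply by $|h|^{-n-sp}\delta(x)^{p\beta}$, integrate, and make the linear change of variables $(x,h)\mapsto(x_k,h/N)$ in the $k$-th term.
\end{proof}

Let $\kappa=\tau_2/8$. The Vitali covering lemma, applied to the balls $B(x,\kappa\delta(x)/5)$ with $x\in\Omega$, yields countably many balls $B_i=B(z_i,r_i)$, with $r_i=\kappa\delta(z_i)$, that cover $\Omega$ and such that the balls $B(z_i,r_i/5)$ are disjoint. We number them so that $B_0$ contains the John center $x_0$, and set $U_i=B(z_i,2r_i)\subset\Omega$. Since $\delta$ is $1$-Lipschitz,
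\begin{equation}\label{eq:comparable}
\tfrac34r_i\le\kappa\delta(x)\le\tfrac54r_i\qquad\text{for }x\in U_i.
\end{equation}
Hence two balls $U_i$ that meet have comparable radii and, by comparing volumes, the $U_i$ have bounded overlap. Also by \eqref{eq:comparable},
\begin{equation}\label{eq:inclusions}
B\big(x,\tfrac\kappa2\delta(x)\big)\subset U_i\ \text{ if }x\in B_i,\qquad U_i\subset B(x,\tau_2\delta(x))\ \text{ if }x\in U_i.
\end{equation}
With $c$ the John constant and $K=1+2c/\kappa$, we define the \emph{shadow} of an index $j$ as
\[
\Sh(j)=\{i:\ |z_i-z_j|\le Kr_j\}.
\]
The next lemma is the version for balls of the two counting estimates used in \cite[Lemma 5.5]{ADDLO}, the second of which comes from \cite{LGO}.

\begin{lemma}\label{lem:count}
If $\epsilon>0$ and $\mu>\dim_A(\partial\Omega)$, then
\[
\sum_{j:\,i\in\Sh(j)}r_j^{-\epsilon}\le Cr_i^{-\epsilon}\quad\text{for all }i,\qquad\sum_{i\in\Sh(j)}r_i^\mu\le Cr_j^\mu\quad\text{for all }j.
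\]
\end{lemma}

\begin{proof}
Say that an index $k$ has \emph{size} $t$ if $t\le r_k<2t$. By disjointness, a ball of radius $Lt$ contains at most $C(n,L)$ centers $z_k$ with $k$ of size $t$. Note also that $i\in\Sh(j)$ implies $r_i\le r_j+\kappa|z_i-z_j|\le2Kr_j$.

Fix $i$. If $i\in\Sh(j)$ and $j$ has size $t$, then $z_j\in B(z_i,2Kt)$, so there are at most $C$ such $j$. Summing over $t=2^kr_i/(2K)$, $k\ge0$, gives the first estimate.

Now fix $j$, and $\lambda$ with $\dim_A(\partial\Omega)<\lambda<\mu$. Let $\xi_k\in\partial\Omega$ be a point nearest to $z_k$, so that $|\xi_k-z_k|=r_k/\kappa$. For $i\in\Sh(j)$, the point $\xi_i$ lies in $\partial\Omega\cap B(\xi_j,4Kr_j/\kappa)$. If $t\le2Kr_j$, this set is covered by at most $C(r_j/t)^\lambda$ balls of radius $t$. The same balls, dilated by the factor $1+2/\kappa$, cover all $z_i$ with $i\in\Sh(j)$ of size $t$. Hence there are at most $C(r_j/t)^\lambda$ such $i$, and they contribute at most $Cr_j^\lambda t^{\mu-\lambda}$. Summing over $t=2^{1-k}Kr_j$, $k\ge0$, gives the second estimate.
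\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:john}]
By \eqref{eq:comparable} and \eqref{eq:inclusions}, $\bu\in W^{s,p}(U_i)^n$ for each $i$. All balls satisfy \eqref{eq:density} with the same $\theta$, so Theorem \ref{thm:main} provides skew-symmetric matrices $A_i$ with
\begin{equation}\label{eq:local}
|\bu-A_ix|_{W^{s,p}(U_i)}\le C|\bu|_{X^{s,p}(U_i)},
\end{equation}
where $C$ does not depend on $i$. Put $b_i=r_i^{-n/p-1+s}|\bu|_{X^{s,p}(U_i)}$. By \eqref{eq:comparable}, \eqref{eq:inclusions} and the bounded overlap,
\begin{equation}\label{eq:energy}
\sum_ir_i^mb_i^p=\sum_ir_i^{p\beta}|\bu|^p_{X^{s,p}(U_i)}\le C|\bu|^p_{X_{\tau_2}}.
\end{equation}
By scaling and the equivalence of norms on $\R^{n\times n}$, for every matrix $M$ and every ball $B$ of radius $r$,
\begin{equation}\label{eq:linear}
C^{-1}r^{n/p+1-s}|M|\le|Mx|_{W^{s,p}(B)}\le Cr^{n/p+1-s}|M|.
\end{equation}
If $B_j$ meets $B_k$, then $U_j\cap U_k$ contains a ball of radius $\min\{r_j,r_k\}$. Using \eqref{eq:linear} on that ball, together with \eqref{eq:local}, we find $|A_j-A_k|\le C(b_j+b_k)$.

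Given $i$, let $\gamma$ be a John curve from $z_i$ to $x_0$. Since $\gamma$ is connected, there is a finite chain of distinct balls of the covering that leads from $B_i$ to $B_0$, in which every ball meets $\gamma$ and consecutive balls intersect. If $\gamma(t)\in B_j$, then by \eqref{eq:comparable}
\[
|z_i-z_j|\le t+r_j\le c\,\delta(\gamma(t))+r_j\le Kr_j,
\]
that is, $i\in\Sh(j)$. By \eqref{eq:beta} we can choose $\epsilon>0$ with $m-p\epsilon>\dim_A(\partial\Omega)$. Summing along the chain and using the first estimate of Lemma \ref{lem:count},
\[
|A_i-A_0|\le C\sum_{j:\,i\in\Sh(j)}b_j\le Cr_i^{-\epsilon}\sup_{j:\,i\in\Sh(j)}r_j^\epsilon b_j.
\]
We raise this to the power $p$, bound the supremum by the sum, and use the second estimate of Lemma \ref{lem:count}:
\begin{equation}\label{eq:matrices}
\sum_ir_i^m|A_i-A_0|^p\le C\sum_jr_j^{p\epsilon}b_j^p\sum_{i\in\Sh(j)}r_i^{m-p\epsilon}\le C\sum_jr_j^mb_j^p.
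\end{equation}
Finally, Lemma \ref{lem:tau}, the first inclusion in \eqref{eq:inclusions}, \eqref{eq:local} and \eqref{eq:linear} give
\begin{align*}
|\bu-A_0x|^p_{W_{\tau_1}}&\le C|\bu-A_0x|^p_{W_{\kappa/2}}\le C\sum_ir_i^{p\beta}|\bu-A_0x|^p_{W^{s,p}(U_i)}\\
&\le C\sum_ir_i^m\left(b_i^p+|A_i-A_0|^p\right).
\end{align*}
By \eqref{eq:matrices} and \eqref{eq:energy}, the last sum is at most $C|\bu|^p_{X_{\tau_2}}$.
\end{proof}

\end{document}
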